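\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\cd}{cd}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\HH}{\mathbb{H}}
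\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\abp}{{\mathrm{ab},p}}

\begin{document}

\title{On the growth of Selmer groups in class field towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field $K$, and let $p$ be a prime. We determine when the $p$-Selmer rank of $A$ is bounded in an infinite $p$-class field tower of $K$, a problem which goes back to Murty and Ouyang. Either the $p$-Selmer group vanishes in every layer, or its rank tends to infinity, and a criterion over $K$ decides between the two cases. We need no hypothesis on $A$ or $p$, and we do not use the Fontaine--Mazur conjecture. The dichotomy holds in every finitely ramified Galois extension which is tame above $p$ and has degree divisible by $p^\infty$.

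We also estimate the rate of growth in unramified pro-$p$ towers, when $p$ does not divide the Tamagawa numbers. Along the Frattini layers $K_n$, a non-zero Selmer rank is at least $[K_n:K]^{2/3-o(1)}$. It equals $[K_n:K]^{1-o(1)}$ if the Galois group is not $p$-adic analytic.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and summary}

\section{Introduction}

We describe the problem and its solution informally here, and give the exact statements in Section~\ref{sec:results}. Let $p$ be a prime, and let $K$ be a number field whose Hilbert $p$-class field tower $K_\infty$ is infinite. Such fields exist by the theorem of Golod and Shafarevich \cite{GS}. It is not known whether the $p$-ranks of the class groups are always unbounded in $K_\infty/K$. They are unbounded exactly when $\Gal(K_\infty/K)$ is not $p$-adic analytic, as predicted by the Fontaine--Mazur conjecture (see \cite{FM} and \cite{Hajir}).

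Now let $A$ be an abelian variety over $K$. This paper answers the corresponding question for Selmer groups.

\medskip
\noindent\textbf{Question.} When is the rank of the $p$-Selmer group of $A$ unbounded in $K_\infty/K$?
\medskip

The problem was taken up by Murty and Ouyang \cite{MO}, who studied elliptic curves with complex multiplication. Matar \cite{Matar} proved a control theorem for tamely ramified pro-$p$ towers, and derived information on $p$-ranks from it when the Galois group is not $p$-adic analytic. Lim and Murty treated elliptic curves with split multiplicative reduction \cite{LM1}, abelian varieties with complex multiplication \cite{LM2}, and fine Selmer groups \cite{LM3}. General comparisons between Selmer groups and class groups are given in \cite{Ces}. As far as we know, the earlier unboundedness results all require special hypotheses on $A$ or on the tower.

We show that a single non-zero $p$-Selmer group, in any layer, forces the rank to tend to infinity. This holds for every $A$ and every $p$, and for a much larger class of towers. The proof does not pass through class groups, which is why the Fontaine--Mazur conjecture is not needed.

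The idea is as follows. Suppose that the Selmer rank is bounded. Then a Selmer complex over $K_\infty$, in the sense of Nekov\'a\v{r} \cite{Nek}, has finite cohomology, and therefore splits over a small open subgroup of $\Gal(K_\infty/K)$. If the Selmer group over $K_\infty$ is non-zero, global duality now bounds the cohomology of all small open subgroups in degrees two and three. An Euler characteristic argument shows that these bounds contradict class field theory. The conclusion is in the spirit of the theorems of Iwasawa theory which exclude finite or pseudo-null submodules of dual Selmer groups (see \cite{Gr} and \cite{OV}). The dimension theory behind those theorems is not available here, since the completed group ring need not be Noetherian.

\section{Notation and statement of the results}\label{sec:results}

\subsection{Towers and Selmer groups}
Throughout, $p$ is any prime, $K$ is a number field, $A$ is an abelian variety of dimension $g$ over $K$, and $A^t$ is its dual. Dimensions of cohomology groups are taken over $\Fp$, and $X^\vee$ is the Pontryagin dual of $X$. For a profinite group $U$ we put $h^i(U)=\dim H^i(U,\Fp)$, and we write $U^{\abp}$ for the maximal abelian pro-$p$ quotient of $U$.

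\begin{definition}\label{def:tower}
A Galois extension $K_\infty/K$ is a \emph{$p$-tame tower} if
\begin{enumerate}[(T1)]
\item only finitely many primes ramify in $K_\infty/K$,
\item the wild inertia groups of the primes above $p$ are finite,
\item $p^\infty$ divides $[K_\infty:K]$.
\end{enumerate}
We write $G=\Gal(K_\infty/K)$. A \emph{layer} is a finite extension of $K$ inside $K_\infty$.
\end{definition}

Every infinite pro-$p$ extension which is unramified outside a finite set of primes not dividing $p$ is a $p$-tame tower. The full Hilbert class field tower and the maximal unramified extension of $K$ are also $p$-tame towers, as soon as one of their layers has an infinite $p$-class field tower.

Fix a finite set $S$ of places of $K$ which contains the archimedean places, the primes above $p$, the primes of bad reduction of $A$, and the primes ramified in $K_\infty$. Let $K_S$ be the maximal extension of $K$ unramified outside $S$. For $K\subseteq F\subseteq K_S$ put $G_S(F)=\Gal(K_S/F)$. For a finite extension $L/K$ in $K_S$, let $S(L)$ be the set of places of $L$ above $S$, and consider the localisation maps
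\begin{align*}
\lambda_L&\colon H^1(G_S(L),A[p])\longrightarrow\bigoplus_{w\in S(L)}\frac{H^1(L_w,A[p])}{A(L_w)/p},\\
\rho_L&\colon H^2(G_S(L),A[p])\longrightarrow\bigoplus_{w\in S(L)}H^2(L_w,A[p]).
\end{align*}
Here $A(L_w)/p$ is embedded by the Kummer map. The $p$-Selmer group and its rank are
\[
\Sel_p(A/L)=\ker\lambda_L,\qquad s(A/L)=\dim\Sel_p(A/L).
\]
For an infinite extension $F$ we define $\lambda_F$, $\rho_F$, $\Sel_p(A/F)$ and $\Sha(A/F)$ as direct limits with respect to restriction. In all cases the sequence
\begin{equation}\label{eq:descent}
0\longrightarrow A(F)/p\longrightarrow\Sel_p(A/F)\longrightarrow\Sha(A/F)[p]\longrightarrow0
\end{equation}
is exact. We say that $s(A/L)$ \emph{tends to infinity} if for every $N$ there is a layer $L_0$ such that $s(A/L)\ge N$ for all layers $L\supseteq L_0$.

For each $v\in S$ fix an embedding $\overline K\hookrightarrow\overline K_v$. If $F/K$ is the Galois extension under consideration, we put $F_v=FK_v$ and $D_v=\Gal(F_v/K_v)$. For a finite place $v$ with residue field $k_v$, let $\Phi_v$ be the component group of the N\'eron model of $A$, and let $c_v=\#\Phi_v(k_v)$ be the Tamagawa number.

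\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $K_\infty/K$ be a $p$-tame tower. The following conditions are equivalent.
\begin{enumerate}[(a)]
\item $s(A/L)$ does not tend to infinity.
\item $s(A/L)$ is bounded as $L$ runs over the layers.
\item $\Sel_p(A/K_\infty)$ and $\Sel_p(A^t/K_\infty)$ are finite.
\item $\Sel_p(A/K_\infty)=\Sel_p(A^t/K_\infty)=0$.
\item $\Sel_p(A/L)=\Sel_p(A^t/L)=0$ for every layer $L$.
\end{enumerate}
When $G$ is a pro-$p$ group, one may add the following condition to the list.
\begin{enumerate}
\item[(f)] $\Sel_p(A/K)=\Sel_p(A^t/K)=0$, and $H^1(D_v,A(K_{\infty,v}))=0$ for all $v\in S$.
\end{enumerate}
\end{theorem}

A rational point of order $p$ gives a map from the unramified characters of order $p$ of a layer $L$ to $H^1(G_S(L),A[p])$. This is the usual link with class groups. The resulting classes all die in the Hilbert $p$-class field tower, so they do not explain the failure of (c).

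\subsection{The rate of growth}
Suppose that $G$ is a pro-$p$ group. Put $G_0=G$, let $G_{n+1}$ be the Frattini subgroup of $G_n$, and let $K_n$ be the fixed field of $G_n$. In the Hilbert $p$-class field tower, $K_{n+1}$ is the maximal unramified elementary abelian $p$-extension of $K_n$.

\begin{theorem}\label{thm:rate}
Let $K_\infty/K$ be an infinite pro-$p$ extension which is unramified at all places. Assume that $p$ divides no Tamagawa number of $A$ or $A^t$, and that $\Sel_p(A/K)\ne0$.
\begin{enumerate}[(a)]
\item If $G$ is not $p$-adic analytic, then
\[
\lim_{n\to\infty}\frac{\log s(A/K_n)}{\log[K_n:K]}=1.
\]
\item If $G$ is $p$-adic analytic of dimension $d$, then $d\ge3$ and
\[
\liminf_{n\to\infty}\frac{\log s(A/K_n)}{\log[K_n:K]}\ge1-\frac1d\ge\frac23.
\]
\end{enumerate}
\end{theorem}

The Fontaine--Mazur conjecture predicts that case (b) never occurs.

\subsection{Rational points and elliptic curves}

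\begin{corollary}\label{cor:points}
Let $K_\infty/K$ be a $p$-tame tower. Suppose that, over some layer, $A$ has a point of order $p$, a point of infinite order, or an element of order $p$ in its Tate--Shafarevich group. Then $s(A/L)$ tends to infinity. If moreover $A$ has a polarisation of degree prime to $p$, then $A(K_\infty)$ has infinite rank or $\Sha(A/K_\infty)[p]$ is infinite.
\end{corollary}

\begin{corollary}\label{cor:elliptic}
Let $E/K$ be an elliptic curve, let $p$ be odd, and let $K_\infty/K$ be an infinite unramified pro-$p$ extension. Then $s(E/L)$ is bounded if and only if $\Sel_p(E/K)=0$ and every prime $v$ with $p\mid c_v$ splits completely in $K_\infty$.
\end{corollary}

Some related questions remain open. Our results do not decide which alternative in Corollary~\ref{cor:points} holds, nor whether the growth in Theorem~\ref{thm:rate}(a) is linear. They do not apply to class groups or fine Selmer groups, because the proof needs the dual Selmer group to be small as well.

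Part~2 contains the auxiliary results. Sections~\ref{sec:groups}--\ref{sec:complex} are needed for Theorem~\ref{thm:main}, and Section~\ref{sec:finite} only for Theorem~\ref{thm:rate}. The two theorems are proved in Part~3. In Part~4 we deduce the corollaries and show that both sides of the dichotomy occur.

\part{Ingredients of the proofs}

\section{Galois groups of $p$-tame towers}\label{sec:groups}

In this section $K_\infty/K$ is a $p$-tame tower.

\begin{lemma}\label{lem:fab}
The group $U^{\abp}$ is finite for every open subgroup $U$ of $G$.
\end{lemma}

\begin{proof}
Let $L$ be the fixed field of $U$. In $U^{\abp}$, the inertia group of a place not above $p$ is finite by local class field theory. The inertia group of a place above $p$ is the image of a wild inertia group, so it is finite by (T2). By (T1), the inertia groups together generate a finite subgroup. The quotient of $U^{\abp}$ by this subgroup is a quotient of the class group of $L$.
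\end{proof}

\begin{lemma}\label{lem:torsion}
The group $A(K_\infty)[p^\infty]$ is finite.
\end{lemma}

\begin{proof}
Otherwise the subspace $W$ of $V_p(A)$ fixed by $\Gal(\overline K/K_\infty)$ is a non-zero representation of $G$. By Lemma~\ref{lem:fab}, the character $\det W\colon G\to\Z_p^\times$ has finite order. But for $v\notin S$ the eigenvalues of Frobenius on $W$ are algebraic numbers of absolute value $(\#k_v)^{1/2}$, so their product is not a root of unity.
\end{proof}

\begin{lemma}\label{lem:decomp}
There is an open normal subgroup $U_0$ of $G$ such that every $v\in S$ satisfies one of the following conditions.
\begin{enumerate}[(i)]
\item $\cd_p(D_v\cap U_0)\le1$.
\item The place $v$ is finite, and the absolute Galois group of $K_{\infty,v}$ has order prime to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that the inertia subgroup of $D_v$ has finite Sylow $p$-subgroups. This includes the archimedean places and, by (T2), the places above $p$. A Sylow $p$-subgroup $P_v$ of $D_v$ then has a finite normal subgroup with procyclic quotient. Hence it has an open subgroup $P_v'$ which is trivial or isomorphic to $\Z_p$. Choose $U_0$ such that $U_0\cap P_v\subseteq P_v'$ for all these $v$. Since $U_0\cap P_v$ is a Sylow $p$-subgroup of $U_0\cap D_v$, condition (i) holds.

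Now let $v$ be one of the remaining places, so that $v\nmid p\infty$. Let $I$ be the inertia subgroup of $\Gal(\overline K_v/K_v)$, and put $N=\Gal(\overline K_v/K_{\infty,v})$. A Sylow $p$-subgroup of $I$ is isomorphic to $\Z_p$. Its image in $D_v$ is infinite, so it injects into $D_v$. Thus $N\cap I$ has order prime to $p$. As $[N,I]\subseteq N\cap I$, the group $N$ acts trivially on the quotient $\Z_p(1)$ of $I$. So the image of $N$ in $\Gal(\overline k_v/k_v)\cong\widehat\Z$ lies in the kernel of the $p$-adic cyclotomic character. This kernel has order prime to $p$, and (ii) follows.
\end{proof}

The next proposition will supply the contradiction in the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:group}
Let $U_1$ be an open subgroup of $G$ such that $h^3(U)=0$ for all open subgroups $U\subseteq U_1$. Then $h^2(U)$ is unbounded as $U$ runs over these subgroups.
\end{proposition}

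\begin{proof}
Suppose that $h^2(U)\le b$ for all open $U\subseteq U_1$. The group $B=H^1(U,\Q_p/\Z_p)$ is finite by Lemma~\ref{lem:fab}. We have $B[p]=H^1(U,\Fp)$, and $B/p$ embeds in $H^2(U,\Fp)$. Therefore
\begin{equation}\label{eq:h1h2}
h^1(U)\le h^2(U).
\end{equation}

Let $P$ be a Sylow $p$-subgroup of $U_1$. It is infinite by (T3). For every closed subgroup $P'$ of $P$ we have $H^i(P',\Fp)=\varinjlim H^i(U,\Fp)$, where $U$ runs over the open subgroups of $U_1$ containing $P'$. Hence $h^2(P')\le b$ and $h^3(P)=0$. In particular $\cd_pP\le2$. For $U\supseteq P$ the restriction from $U$ to $P$ is injective, so \eqref{eq:h1h2} gives $h^1(U)\le h^2(P)$. In the limit we obtain $h^1(P)\le h^2(P)$, that is,
\[
\chi(P)=1-h^1(P)+h^2(P)\ge1.
\]
The Euler characteristic is multiplicative in the index \cite[\S3.3]{NSW}. So every open subgroup $P'$ of $P$ satisfies
\[
[P:P']\le[P:P']\,\chi(P)=\chi(P')\le1+b.
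\]
This is impossible, since $P$ is infinite.
\end{proof}

\section{The Poitou--Tate sequence and universal norms}\label{sec:PT}

We recall three standard consequences of global duality (see \cite[Chapter~I, \S4 and \S6]{Milne} and \cite[\S8.6 and \S8.7]{NSW}). Let $L/K$ be a finite extension in $K_S$. First, there are an exact sequence and an isomorphism
\begin{equation}\label{eq:PT}
0\to\coker\lambda_L\to\Sel_p(A^t/L)^\vee\to\ker\rho_L\to0,
\qquad\coker\rho_L\cong A^t(L)[p]^\vee.
\end{equation}
The sequence is functorial in $L$, for restriction on the outer terms and the dual of corestriction in the middle. Secondly, localisation gives isomorphisms
\begin{equation}\label{eq:high}
H^n(G_S(L),A[p])\cong\bigoplus_{w\in S(L)}H^n(L_w,A[p])\qquad(n\ge3).
\end{equation}
Only real places can contribute to the right-hand side. Thirdly,
\begin{equation}\label{eq:GW}
s(A/L)-s(A^t/L)=\dim A(L)[p]-\dim A^t(L)[p].
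\end{equation}
This is the Greenberg--Wiles formula. Its local terms $\dim A(L_w)/p-\dim A(L_w)[p]$ equal $g[L_w:\Q_p]$ for $w\mid p$, equal $-g[L_w:\mathbb R]$ for $w\mid\infty$, and vanish otherwise, so their sum is zero. In particular, $s(A/L)$ and $s(A^t/L)$ differ by at most $2g$.

\begin{proposition}\label{prop:norms}
Let $K_\infty/K$ be a $p$-tame tower such that $\Sel_p(A^t/K_\infty)$ is finite. Then $\lambda_{K_\infty}$ is surjective and $\rho_{K_\infty}$ is injective.
\end{proposition}

\begin{proof}
By \eqref{eq:PT}, it suffices to show that $\varprojlim\Sel_p(A^t/L)=0$. The limit is taken over the Galois layers with respect to corestriction. Let $(x_L)$ be an element of this limit, and put $N=A^t(K_\infty)[p]$. We only consider layers $L$ so large that $U=\Gal(K_\infty/L)$ acts trivially on $N$ and on $\Sel_p(A^t/K_\infty)$. These layers are cofinal.

Write $\operatorname{res}$ for restriction to $K_\infty$. By (T3) there is a Galois layer $L'\supseteq L$ with $p\mid[L':L]$. Then
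\[
\operatorname{res}(x_L)=\sum_{\sigma\in\Gal(L'/L)}\sigma\operatorname{res}(x_{L'})=[L':L]\operatorname{res}(x_{L'})=0.
\]
By the inflation--restriction sequence, $x_L$ therefore lies in $H^1(U,N)=\Hom(U^{\abp},N)$, for every layer $L$ under consideration.

Let $U'$ be the kernel of $U\to U^{\abp}$, and let $U''$ be the kernel of $U'\to(U')^{\abp}$. By Lemma~\ref{lem:fab}, $U/U''$ is a finite $p$-group. Its commutator subgroup is $U'/U''$. The transfer from a finite group to its commutator subgroup is trivial, by Furtw\"angler's theorem \cite[Chapter~VI, (7.6)]{Neu}. So the transfer $U^{\abp}\to(U')^{\abp}$ is zero, and hence so is the corestriction $H^1(U',N)\to H^1(U,N)$. As $x_L$ lies in the image of this map, $x_L=0$.
\end{proof}

We also need the following well-known local fact.

\begin{lemma}\label{lem:local}
Let $v$ be a finite place, and let $F_v/K_v$ be an unramified pro-$p$ extension with Galois group $D_v$ and residue field $k'$. Then
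\[
H^i(D_v,A(F_v))\cong H^i(D_v,\Phi_v(k'))\qquad(i\ge1).
\]
If $p\nmid c_v$, then $\Phi_v(k')$ has order prime to $p$, and these groups vanish.
\end{lemma}

\begin{proof}
The N\'eron model commutes with unramified base change. In a finite unramified extension, the points of its identity component form a cohomologically trivial module (see \cite[Proposition~4.3]{Mazur} and its proof). This gives the isomorphism. If $\Phi_v(k')[p]\ne0$, then the pro-$p$ group $D_v$ fixes a non-zero element of it, and so $p\mid c_v$.
\end{proof}

\section{The Selmer complex and its hypercohomology}\label{sec:complex}

Let $F/K$ be a Galois extension inside $K_S$, finite or infinite, with group $\Gamma$. We attach to it a complex of discrete $\Fp[\Gamma]$-modules, following Nekov\'a\v{r} \cite{Nek}.

Choose an injective resolution $A[p]\to I^\bullet$ in the category of discrete $\Fp[G_S(K)]$-modules. For $v\in S$, choose an injective resolution $A[p]\to I_v^\bullet$ in the category of discrete $\Fp[\Gal(\overline K_v/K_v)]$-modules, and an equivariant chain map $I^\bullet\to I_v^\bullet$ which extends the identity of $A[p]$. Put
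\[
\cG=(I^\bullet)^{G_S(F)},\qquad\cP_v=(I_v^\bullet)^{\Gal(\overline K_v/F_v)}.
\]
These are complexes of injective modules over $\Gamma$ and $D_v$. They compute the cohomology of $A[p]$ over $G_S(F)$ and over $F_v$, respectively.

Let $\cL_v\subseteq\cP_v$ be the following subcomplex. In degree $0$ it is $\cP_v^0$. In degree $1$ it consists of the cocycles whose class lies in $A(F_v)/p$. In all other degrees it is zero. Put
\[
\cP=\bigoplus_{v\in S}\Coind_{D_v}^\Gamma\cP_v,\qquad\cL=\bigoplus_{v\in S}\Coind_{D_v}^\Gamma\cL_v.
\]
Frobenius reciprocity gives a map $\cG\to\cP$, and we define
\[
\cC=\Cone(\cG\oplus\cL\to\cP)[-1],\qquad\cC_c=\Cone(\cG\to\cP)[-1].
\]
These complexes are concentrated in non-negative degrees, and the sequence
\begin{equation}\label{eq:ses}
0\longrightarrow\cC_c\longrightarrow\cC\longrightarrow\cL\longrightarrow0
\end{equation}
is exact.

Let $U$ be an open subgroup of $\Gamma$ with fixed field $L$, and write $\HH^n(U,-)$ for hypercohomology. If $\mathcal X$ is $\cP_v$ or $\cL_v$, then Shapiro's lemma gives
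\begin{equation}\label{eq:shapiro}
\HH^n(U,\Coind_{D_v}^\Gamma\mathcal X)\cong\bigoplus_{\sigma\in D_v\backslash\Gamma/U}\HH^n(D_v\cap\sigma U\sigma^{-1},\mathcal X).
\end{equation}
The double cosets correspond to the places of $L$ above $v$. In particular, the map $\HH^n(U,\cG)\to\HH^n(U,\cP)$ is the localisation map
\begin{equation}\label{eq:loc}
H^n(G_S(L),A[p])\longrightarrow\bigoplus_{w\in S(L)}H^n(L_w,A[p]).
\end{equation}
For each of our complexes of $\Gamma$-modules, ordinary cohomology is the direct limit of $\HH^n(U,-)$ over the open subgroups $U$.

\begin{lemma}\label{lem:low}
We have $H^0(\cC)\cong A(F)[p]$ and $H^1(\cC)\cong\Sel_p(A/F)$, and there is an exact sequence
\[
0\longrightarrow\coker\lambda_F\longrightarrow H^2(\cC)\longrightarrow\ker\rho_F\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Coinduction is exact. Hence $H^0(\cL)=H^0(\cP)$, the group $H^1(\cL)$ is the subgroup $\varinjlim_L\bigoplus_wA(L_w)/p$ of $H^1(\cP)$, and $H^n(\cL)=0$ for $n\ge2$. Now use the long exact sequence
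\[
\cdots\to H^n(\cC)\to H^n(\cG)\oplus H^n(\cL)\to H^n(\cP)\to H^{n+1}(\cC)\to\cdots.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:top}
Let $F=K_\infty$ be a $p$-tame tower, and let $U_0$ be as in Lemma~\ref{lem:decomp}. For every open subgroup $U\subseteq U_0$ we have
\[
\dim\HH^3(U,\cC)\le2g,\qquad\HH^n(U,\cC)=0\quad(n\ge4).
\]
Consequently $H^3(\cC)$ is finite, and $H^n(\cC)=0$ for $n\ge4$.
\end{proposition}

\begin{proof}
Let $L$ be the fixed field of $U$. By \eqref{eq:loc}, \eqref{eq:high} and \eqref{eq:PT},
\[
\HH^3(U,\cC_c)\cong\coker\rho_L\cong A^t(L)[p]^\vee,\qquad\HH^n(U,\cC_c)=0\quad(n\ge4).
\]
In view of \eqref{eq:ses} and \eqref{eq:shapiro}, it remains to prove that $\HH^n(D,\cL_v)=0$ for $n\ge3$, for all $v\in S$ and all open subgroups $D$ of $D_v\cap U_0$.

In case (i) of Lemma~\ref{lem:decomp} we have $\cd_pD\le1$. The vanishing follows because $\cL_v$ is concentrated in degrees $0$ and $1$. In case (ii), the complex $\cP_v$ has cohomology only in degree $0$, so $\cL_v\to\cP_v$ is a quasi-isomorphism. Then $\HH^n(D,\cL_v)$ is the cohomology of $A[p]$ over a finite extension of the non-archimedean local field $K_v$, which vanishes for $n\ge3$.

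The last assertion follows by passing to the direct limit over $U$.
\end{proof}

Note that this proof uses no information about the reduction of $A$. We close the section with an elementary splitting lemma.

\begin{lemma}\label{lem:split}
Suppose that $\bigoplus_jH^j(\cC)$ is finite. Then $\Gamma$ has an open subgroup $U_1$ such that, for all open $U\subseteq U_1$ and all $n$,
\[
\HH^n(U,\cC)\cong\bigoplus_{i+j=n}H^i(U,\Fp)\otimes_{\Fp}H^j(\cC).
\]
\end{lemma}

\begin{proof}
Choose cocycles which represent a basis of each $H^j(\cC)$. There are finitely many of them, and the modules $\cC^j$ are discrete. Hence an open subgroup $U_1$ fixes them all. They span a subcomplex with zero differential and trivial $U_1$-action, and its inclusion in $\cC$ is a $U_1$-equivariant quasi-isomorphism.
\end{proof}

\section{A lower bound in finite $p$-extensions}\label{sec:finite}

For a finite $p$-group $Q$, let $J$ be the augmentation ideal of $\Fp[Q]$, and put
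\[
w(Q)=\max_{i\ge0}\dim J^i/J^{i+1}.
\]
The next proof represents the Selmer complex by free modules, as in \cite{MR} and \cite{BMW}. It then counts dimensions along the powers of $J$, as in the Golod--Shafarevich argument.

\begin{proposition}\label{prop:step}
Let $F/K$ be a finite Galois $p$-extension with group $Q$, unramified at all places. Assume that $p$ divides no Tamagawa number of $A$. Put $t=\max(\dim A(K)[p],\dim A^t(K)[p])$. Then
\[
s(A/F)\ge w(Q)\,s(A/K)-t\,\#Q.
\]
\end{proposition}

\begin{proof}
Let $\cC$ be the complex attached to $F/K$, and put $b_n=\dim\HH^n(Q,\cC)$. We first show that
\begin{equation}\label{eq:betti}
b_0=\dim A(K)[p],\qquad b_1=s(A/K),\qquad b_2=s(A^t/K).
\end{equation}
For $v\in S$, let $\cK_v$ be the complex $[A(F_v)\xrightarrow{\,p\,}A(F_v)]$ in degrees $0$ and $1$. The Kummer sequence gives a morphism $\kappa\colon\cK_v\to\cP_v$ in the derived category of $\Z[D_v]$-modules. It induces the identity on $H^0$ and, up to sign, the Kummer map on $H^1$.

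The cohomology of $\cK_v$ lies in degrees $\le1$, and that of $\cP_v/\cL_v$ lies in degrees $\ge1$. A morphism from the first complex to the second is therefore determined by its effect on $H^1$. So the composite $\cK_v\to\cP_v/\cL_v$ is zero, and $\kappa$ factors through an isomorphism $\cK_v\cong\cL_v$.

We have $H^i(D_v,A(F_v))=0$ for $i\ge1$. This is Lemma~\ref{lem:local} for finite $v$, and $D_v=1$ for archimedean $v$. Hence $\HH^n(D_v,\cL_v)$ is the cohomology of $[A(K_v)\xrightarrow{\,p\,}A(K_v)]$. It maps to $H^n(K_v,A[p])$ by the identity for $n=0$ and by the Kummer map for $n=1$. The long exact sequence used in Lemma~\ref{lem:low}, now for $\HH^n(Q,-)$, gives the values of $b_0$ and $b_1$. It also gives $b_2=\dim\coker\lambda_K+\dim\ker\rho_K$, which equals $s(A^t/K)$ by \eqref{eq:PT}. This proves \eqref{eq:betti}.

The ring $R=\Fp[Q]$ is local and self-injective. Let $(\mathcal I^\bullet,\partial)$ be a minimal injective resolution of $\cC$, so that $\partial$ vanishes on $Q$-invariants. Then $(\mathcal I^n)^Q=\HH^n(Q,\cC)$, and hence $\mathcal I^n\cong R^{b_n}$ for $n=0,1,2$. By minimality, the matrix of $\partial^1$ has entries in $J$. So $\partial^1$ maps $(J^i)^{\oplus b_1}$ into $(J^{i+1})^{\oplus b_2}$, and for every $i$ we obtain
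\begin{align*}
\dim\ker\partial^1&\ge b_1\dim J^i-b_2\dim J^{i+1}\\
&\ge b_1\dim(J^i/J^{i+1})-\max(0,b_2-b_1)\,\#Q.
\end{align*}
The image of $\partial^0$ has dimension at most $b_0\,\#Q$. By Lemma~\ref{lem:low},
\[
s(A/F)=\dim H^1(\mathcal I^\bullet)\ge w(Q)\,b_1-\max(b_0,\,b_0+b_2-b_1)\,\#Q.
\]
Finally, $b_0+b_2-b_1=\dim A^t(K)[p]$ by \eqref{eq:GW}.
\end{proof}

\begin{lemma}\label{lem:width}
Let $r$, $d$ and $m$ be positive integers.
\begin{enumerate}[(a)]
\item If $Q\cong(\Z/p\Z)^r$, then $w(Q)\ge p^r/(3p\sqrt r)$.
\item If $Q=U/U^{p^m}$, where $U$ is a uniform pro-$p$ group of dimension $d$, then $w(Q)\ge p^{(d-1)m}/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\Fp[Q]\cong\Fp[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p)$. Hence $p^{-r}\dim J^i/J^{i+1}$ is the probability that a sum of $r$ independent uniform elements of $\{0,\dots,p-1\}$ equals $i$. The variance of this sum is $\sigma^2=r(p^2-1)/12$. By Chebyshev's inequality, probability at least $3/4$ is carried by at most $4\sigma+1\le2p\sqrt r$ values of $i$. One of them has probability at least $3/(8p\sqrt r)$.

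(b) Let $u_1,\dots,u_d$ generate $U$. The graded ring of $\Fp[[U]]$ is a polynomial ring in the classes of the $u_j-1$ \cite[Theorem~7.24]{DDMS}. In $\Fp[Q]$ we have $(u_j-1)^{p^m}=0$. So at most $d(p^m-1)+1\le dp^m$ of the quotients $J^i/J^{i+1}$ are non-zero. Their dimensions add up to $p^{dm}$.
\end{proof}

\part{Proofs of the theorems}

\section{Proof of Theorem~\ref{thm:main}}

The implications (e)$\Rightarrow$(b)$\Rightarrow$(a) are trivial.

\smallskip
(a)$\Rightarrow$(c): There are an integer $N$ and a cofinal set of layers $L$ with $s(A/L)\le N$. For these layers $s(A^t/L)\le N+2g$ by \eqref{eq:GW}. The same bounds hold for the dimensions of the direct limits.

\smallskip
(c)$\Rightarrow$(d): By symmetry it suffices to treat $A$. Let $\cC$ be the complex attached to $K_\infty/K$. The groups $H^0(\cC)$ and $H^1(\cC)\cong\Sel_p(A/K_\infty)$ are finite by Lemma~\ref{lem:low}. The same lemma and Proposition~\ref{prop:norms} give $H^2(\cC)=0$. Together with Proposition~\ref{prop:top}, this shows that $\bigoplus_jH^j(\cC)$ is finite.

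Choose $U_1\subseteq U_0$ as in Lemma~\ref{lem:split}. For every open $U\subseteq U_1$, that lemma and Proposition~\ref{prop:top} give
\begin{align*}
h^2(U)\cdot\dim\Sel_p(A/K_\infty)&\le\dim\HH^3(U,\cC)\le2g,\\
h^3(U)\cdot\dim\Sel_p(A/K_\infty)&\le\dim\HH^4(U,\cC)=0.
\end{align*}
If $\Sel_p(A/K_\infty)$ were non-zero, we would have $h^2(U)\le2g$ and $h^3(U)=0$ for all these $U$. This contradicts Proposition~\ref{prop:group}.

\smallskip
(d)$\Rightarrow$(e): By \eqref{eq:descent}, the group $A(K_\infty)$ is $p$-divisible. Hence $A(K_\infty)[p^\infty]$ is divisible. It is also finite by Lemma~\ref{lem:torsion}, so it is zero. By the inflation--restriction sequence, the map
\begin{equation}\label{eq:inj}
H^1(G_S(L),A[p])\longrightarrow H^1(G_S(K_\infty),A[p])^{\Gal(K_\infty/L)}
\end{equation}
is then an isomorphism for every layer $L$. Thus $\Sel_p(A/L)=0$. The same argument applies to $A^t$.

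\smallskip
From now on $G$ is a pro-$p$ group.

\smallskip
(d)$\Rightarrow$(f): We have just seen that $\Sel_p(A/K)=\Sel_p(A^t/K)=0$. By \eqref{eq:PT}, the map $\lambda_K$ is surjective. Its target is $\bigoplus_{v\in S}H^1(K_v,A)[p]$. So every element $y$ of the subgroup $\bigoplus_{v\in S}H^1(D_v,A(K_{\infty,v}))[p]$ has the form $\lambda_K(x)$. The restriction of $x$ to $K_\infty$ lies in $\Sel_p(A/K_\infty)=0$. Since \eqref{eq:inj} is injective, $x=0$ and $y=0$. The groups $H^1(D_v,A(K_{\infty,v}))$ are $p$-primary, so they vanish.

\smallskip
(f)$\Rightarrow$(b): We have $A(K)/p=0$, and so $A(K)[p]=0$ by the Mordell--Weil theorem. As $G$ is pro-$p$, it follows that $A(K_\infty)[p]=0$. Hence the maps \eqref{eq:inj} are again isomorphisms. An element of $\Sel_p(A/K_\infty)^G$ therefore comes from a class $x\in H^1(G_S(K),A[p])$. For $v\in S$, the image of $x$ in $H^1(K_v,A)$ lies in $H^1(D_v,A(K_{\infty,v}))=0$. Thus $x\in\Sel_p(A/K)=0$. A non-zero discrete $\Fp[G]$-module has non-zero invariants, so $\Sel_p(A/K_\infty)=0$. By \eqref{eq:inj}, $s(A/L)=0$ for every layer $L$.\qed

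\section{Proof of Theorem~\ref{thm:rate}}

Put $s_n=s(A/K_n)$ and $r_n=h^1(G_n)$. By Lemma~\ref{lem:fab}, each $r_n$ is finite, and $G_n/G_{n+1}\cong(\Z/p\Z)^{r_n}$. The $G_n$ form a basis of neighbourhoods of $1$, so $s_n\to\infty$ by Theorem~\ref{thm:main}. By Lemma~\ref{lem:local}, the Tamagawa numbers of $A$ and $A^t$ over each $K_n$ are prime to $p$. We may therefore apply Proposition~\ref{prop:step} with base field $K_n$.

We use the following fact \cite[Proposition~3.9]{DDMS}. Given $r$, there is an open subgroup of $G$ such that every open normal subgroup of $G$ which lies in it and has at most $r$ generators is powerful. Recall also that a pro-$p$ group with a finitely generated powerful open subgroup is $p$-adic analytic \cite[Theorem~8.1]{DDMS}.

\smallskip
(a) By these two facts, $r_n\to\infty$. Put $t_n=\max(\dim A(K_n)[p],\dim A^t(K_n)[p])$. Proposition~\ref{prop:step} and Lemma~\ref{lem:width}(a) give
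\begin{equation}\label{eq:step}
s_{n+1}\ge p^{r_n}\Bigl(\frac{s_n}{3p\sqrt{r_n}}-t_n\Bigr).
\end{equation}

We claim that $t_n\le s_n/(6p\sqrt{r_n})$ for large $n$. This is clear if all $t_n$ are zero. Otherwise $N=B(K_\infty)[p]$ is non-zero for some $B\in\{A,A^t\}$. For large $n$ the group $G_n$ acts trivially on $N$, and inflation embeds $\Hom(G_n,N)$ in $H^1(G_S(K_n),B[p])$. At a place $w$ of $K_n$, the image of such a class in $H^1(K_{n,w},B)$ is inflated from an unramified pro-$p$ extension. This image vanishes by Lemma~\ref{lem:local} if $w$ is finite, and trivially if $w$ is archimedean. Hence $s(B/K_n)\ge r_n$, and $s_n\ge r_n-2g$ by \eqref{eq:GW}. Since $t_n\le2g$ and $r_n\to\infty$, the claim follows.

For large $n$, inequality \eqref{eq:step} now yields
\[
\log s_{n+1}-\log s_n\ge r_n\log p-\log(6p\sqrt{r_n})=(1-o(1))\log[K_{n+1}:K_n].
\]
Summing over $n$ gives $\log s_n\ge(1-o(1))\log[K_n:K]$.

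For the upper bound, note that $A[p]\otimes\Fp[G/G_n]$ has a filtration with $[K_n:K]$ graded pieces, each isomorphic to $A[p]$. By Shapiro's lemma,
\[
s_n\le\dim H^1(G_S(K_n),A[p])\le[K_n:K]\cdot\dim H^1(G_S(K),A[p]).
\]

\smallskip
(b) By Lemma~\ref{lem:fab}, no open subgroup of $G$ maps onto $\Z_p$. So the Lie algebra of $G$ is perfect and non-zero, which forces $d\ge3$. The group $G$ has finite rank, so the $r_n$ are bounded. For large $n$ the group $G_n$ is therefore powerful and torsion-free, and hence uniform \cite[Theorem~4.5]{DDMS}. For these $n$ we have $G_{n+m}=G_n^{p^m}$, and $\log_p[K_n:K]=dn+O(1)$.

Fix $m\ge1$. By Proposition~\ref{prop:step} and Lemma~\ref{lem:width}(b),
\[
s_{n+m}\ge\frac{p^{(d-1)m}}{d}\,s_n-2g\,p^{dm}\ge\frac{p^{(d-1)m}}{2d}\,s_n
\]
for all large $n$. The second inequality holds because $s_n\to\infty$. Iterating, we find
\[
\liminf_{n\to\infty}\frac{\log_ps_n}{n}\ge d-1-\frac{\log_p(2d)}{m}.
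\]
Letting $m\to\infty$ completes the proof.\qed

\part{Applications}

\section{Proofs of Corollaries~\ref{cor:points} and \ref{cor:elliptic}}

\begin{proof}[Proof of Corollary~\ref{cor:points}]
By \eqref{eq:descent} and the Mordell--Weil theorem, $\Sel_p(A/L)\ne0$ for some layer $L$. So the conditions of Theorem~\ref{thm:main} fail, and $s(A/L)$ tends to infinity. A polarisation of degree prime to $p$ identifies $\Sel_p(A/K_\infty)$ with $\Sel_p(A^t/K_\infty)$, and this group is then infinite.

Suppose that $A(K_\infty)$ has finite rank. A torsion-free abelian group of finite rank has finite quotient modulo $p$. Together with Lemma~\ref{lem:torsion}, this shows that $A(K_\infty)/p$ is finite. By \eqref{eq:descent}, the group $\Sha(A/K_\infty)[p]$ is infinite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:elliptic}]
We make condition (f) of Theorem~\ref{thm:main} explicit. The local group in (f) vanishes at the archimedean places, and by Lemma~\ref{lem:local} it vanishes when $p\nmid c_v$. Suppose that $p\mid c_v$. Since $p$ is odd, the $p$-primary part of $\Phi_v(\overline k_v)$ is cyclic, and Frobenius acts on it by $\pm1$. The sign is $+1$ because $p\mid c_v$. Hence
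\[
H^1(D_v,E(K_{\infty,v}))\cong\Hom(D_v,\Phi_v(k_v)[p^\infty]).
\]
This group is zero exactly when $D_v=1$.
\end{proof}

\section{Examples}

We first show that the bounded case occurs in Hilbert $p$-class field towers.

\begin{proposition}
Let $E/\Q$ be an elliptic curve, and let $p$ be an odd prime. Assume that
\begin{enumerate}[(a)]
\item $\Sel_p(E/\Q)=0$,
\item $p$ divides no Tamagawa number of $E$,
\item $\Gal(\Q(E[p])/\Q)\cong\mathrm{GL}_2(\Fp)$.
\end{enumerate}
Then there are infinitely many cyclic fields $F$ of degree $p$ with infinite $p$-class field tower, such that $\Sel_p(E/L)=0$ for every layer $L$ of the tower.
\end{proposition}

\begin{proof}
By (c) and Chebotarev's theorem, infinitely many good primes $\ell\ne p$ have Frobenius $-1$ on $E[p]$. They satisfy $\ell\equiv1\pmod p$ and $E(\mathbb F_\ell)[p]=0$. Let $F$ be a cyclic field of degree $p$ ramified exactly at $N$ of these primes. If $N$ is large, the $p$-class field tower $F_\infty$ of $F$ is infinite, by genus theory and the Golod--Shafarevich theorem.

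The extension $F_\infty/\Q$ is a $p$-tame tower with pro-$p$ Galois group. We check condition (f) of Theorem~\ref{thm:main} for it. At a ramified prime $\ell$ the group $E(\Q_\ell)$ is $p$-divisible, so $H^1(\Q_\ell,E)[p^\infty]=0$ by Tate duality. At the other primes we use (b) and Lemma~\ref{lem:local}. At the real place the decomposition group is trivial.
\end{proof}

By Serre's open image theorem, the hypotheses hold for all large $p$ if $E$ has no complex multiplication and both $E(\Q)$ and $\Sha(E/\Q)$ are finite.

\begin{example}
Let $p=2$ and $K=\Q(\sqrt{-3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19})$. The Galois group of the $2$-class field tower of $K$ has $7$ generators by genus theory, and at most $8$ relations by Shafarevich's bound. Since $8<7^2/4$, it is infinite and not $2$-adic analytic \cite{Lub}. The curve $E\colon y^2+y=x^3-x$ has discriminant $37$, and $(0,0)$ is a point of infinite order. As $37$ is unramified in $K$, all Tamagawa numbers of $E/K$ equal $1$. Theorem~\ref{thm:rate}(a) gives
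\[
\dim\Sel_2(E/K_n)=[K_n:K]^{1-o(1)}.
\]
\end{example}

\begin{example}
Condition (T2) cannot be omitted from Theorem~\ref{thm:main}. Let $E$ be the curve $y^2+y=x^3-x^2$ of conductor $11$, which has a rational point of order $5$. Over the cyclotomic $\Z_5$-extension $\Q_\infty$ of $\Q$, its $5^\infty$-Selmer group vanishes and its $5$-primary torsion is finite \cite[\S5]{Gr}. Hence $\Sel_5(E/\Q_\infty)$ is finite and non-zero. By contrast, Corollary~\ref{cor:points} shows that the $5$-Selmer rank of $E$ tends to infinity in every $5$-tame tower, over any number field.
\end{example}

\begin{thebibliography}{99}

\bibitem{BMW} D.~Burns, D.~Macias Castillo and C.~Wuthrich, \emph{On Mordell--Weil groups and congruences between derivatives of twisted Hasse--Weil $L$-functions}, J. reine angew. Math. \textbf{734} (2018).

\bibitem{Ces} K.~\v{C}esnavi\v{c}ius, \emph{Selmer groups and class groups}, Compos. Math. \textbf{151} (2015).

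\bibitem{DDMS} J.~D.~Dixon, M.~P.~F.~du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{FM} J.-M.~Fontaine and B.~Mazur, \emph{Geometric Galois representations}, in: Elliptic curves, modular forms, and Fermat's last theorem, International Press, 1995.

\bibitem{GS} E.~S.~Golod and I.~R.~Shafarevich, \emph{On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964).

\bibitem{Gr} R.~Greenberg, \emph{Iwasawa theory for elliptic curves}, in: Arithmetic theory of elliptic curves, Lecture Notes in Math. \textbf{1716}, Springer, 1999.

\bibitem{Hajir} F.~Hajir, \emph{On the growth of $p$-class groups in $p$-class field towers}, J. Algebra \textbf{188} (1997).

\bibitem{LM1} M.~F.~Lim and V.~K.~Murty, \emph{The growth of the Selmer group of an elliptic curve with split multiplicative reduction}, Int. J. Number Theory \textbf{10} (2014).

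\bibitem{LM2} M.~F.~Lim and V.~K.~Murty, \emph{Growth of Selmer groups of CM abelian varieties}, Canad. J. Math. \textbf{67} (2015).

\bibitem{LM3} M.~F.~Lim and V.~K.~Murty, \emph{The growth of fine Selmer groups}, J. Ramanujan Math. Soc. \textbf{31} (2016).

\bibitem{Lub} A.~Lubotzky, \emph{Group presentation, $p$-adic analytic groups and lattices in $\mathrm{SL}_2(\mathbb C)$}, Ann. of Math. \textbf{118} (1983).

\bibitem{Matar} A.~Matar, \emph{Selmer groups and generalized class field towers}, Int. J. Number Theory \textbf{8} (2012).

\bibitem{Mazur} B.~Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. \textbf{18} (1972).

\bibitem{MR} B.~Mazur and K.~Rubin, \emph{Organizing the arithmetic of elliptic curves}, Adv. Math. \textbf{198} (2005).

\bibitem{Milne} J.~S.~Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

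\bibitem{MO} V.~K.~Murty and Y.~Ouyang, \emph{The growth of Selmer ranks of an abelian variety with complex multiplication}, Pure Appl. Math. Q. \textbf{2} (2006).

\bibitem{Nek} J.~Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem{Neu} J.~Neukirch, \emph{Algebraic number theory}, Springer, 1999.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{OV} Y.~Ochi and O.~Venjakob, \emph{On the structure of Selmer groups over $p$-adic Lie extensions}, J. Algebraic Geom. \textbf{11} (2002).

\end{thebibliography}

\end{document}
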